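\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ee}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\ }

\title{Half-integer points and packings by integral Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

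\begin{document}

\begin{abstract}
We study packings of symplectic $4$-manifolds by disjoint integral Lagrangian tori. Hind and Kerman fitted five such tori into the polydisk $P(a,b)$ with $2<a,b<3$, and asked whether there is room for six. We show that there is room for nine. More generally, over any lattice polygon inside the moment image of a toric $4$-manifold we construct a packing with one torus for each half-integer point. It follows that large manifolds hold at least four integral tori per unit volume, whereas the Bohr--Sommerfeld fibers supply only one. We also answer a second question of Hind and Kerman, by finding a Chekanov torus in the complement of the four integral product tori in $P(2+\eps,2+\eps)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a symplectic $4$-manifold. A Lagrangian torus $L\subset M$ is {\bf integral} if $\omega$ takes integer values on $\pi_2(M,L)$. An {\bf integral packing} of $M$ is a collection of pairwise disjoint integral tori, and we write $\nu(M,\omega)$ for the supremum of the cardinalities of such packings. The basic examples come from the moment map
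\[
\Phi:\C^2\to\R^2_{\ge0},\qquad \Phi(z_1,z_2)=(\pi|z_1|^2,\pi|z_2|^2).
\]
Its fibers $L_{k,l}=\Phi^{-1}(k,l)$ over pairs of positive integers, also called Bohr--Sommerfeld fibers, form the {\bf standard packing}.

In dimension two the analogous packing cannot be beaten: an open disk of area $a$ contains at most $\lceil a\rceil-1$ disjoint circles enclosing integer areas, and concentric circles achieve this. Hind and Kerman \cite{HK1} raised the problem of determining $\nu$, and discovered that in dimension four the standard packing can sometimes be enlarged by one torus. Our aim is to show that it can be enlarged by a factor of about four.

\subsection{Packings of toric manifolds}

Write
\[
P(a,b)=\{\pi|z_1|^2<a,\ \pi|z_2|^2<b\},\qquad B(R)=\{\pi|z_1|^2+\pi|z_2|^2<R\}.
\]
An integral packing is {\bf maximal} if no torus can be added to it. It is proved in \cite{HK1} that the monotone Clifford torus by itself is a maximal packing of $S^2\times S^2$, when both factors have area $2$. Similar theorems for other monotone toric manifolds are due to Boustany \cite{Bo} and Faisal \cite{Fa}. On the other hand, \cite{HK1} constructs a fifth integral torus in $P(2+\eps,2+\eps)$, disjoint from the four standard ones. This led to the following question.

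\begin{question}[{\cite[\S1.3]{HK1}}]\label{q:six}
If $2<a,b<3$, does $P(a,b)$ contain six disjoint integral Lagrangian tori?
\end{question}

We answer it as a special case of a general construction. By a {\bf toric manifold} $X$ with moment image $\Omega$ we mean one of the following:
\begin{itemize}
\item a domain $\Phi^{-1}(\Omega)\subset\C^2$, with $\Omega$ open in $\R^2_{\ge0}$;
\item a closed toric $4$-manifold whose moment polygon $\Omega$ has its vertices in $\Z^2$.
\end{itemize}
A {\bf lattice polygon} $Q$ is the convex hull of a nonempty finite subset of $\Z^2$. We let $\Per(Q)$ be the affine length of its boundary, where the boundary of a segment is traversed twice.

\begin{thm}\label{thm:main}
Let $X$ be a toric manifold with moment image $\Omega$, and let $Q$ be a lattice polygon in the interior of $\Omega\subset\R^2$. Then $X$ has an integral packing by
\[
\#\bigl(Q\cap\tfrac12\Z^2\bigr)=4\Area(Q)+\Per(Q)+1
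\]
tori. It consists of the fibers over $Q\cap\Z^2$, together with tori that miss the fiber over every lattice point.
\end{thm}

The proof is in \S\ref{ss:toric}. Taking $Q$ as large as possible gives the following bounds.

\begin{cor}\label{cor:bounds}
For $a,b>1$ and $R>2$,
\[
\nu\bigl(P(a,b)\bigr)\ge(2\lceil a\rceil-3)(2\lceil b\rceil-3),\qquad
\nu\bigl(B(R)\bigr)\ge\binom{2\lceil R\rceil-4}{2}.
\]
In particular $P(a,b)$ contains nine disjoint integral tori whenever $a,b>2$, so the answer to Question~\ref{q:six} is yes.
\end{cor}

The theorem also shows that the maximality results quoted above depend on there being only one Bohr--Sommerfeld torus.

\begin{cor}\label{cor:notmax}
If $\Omega$ is convex and has at least two interior lattice points, then the fibers over these points do not form a maximal packing of $X$.
\end{cor}

Since any symplectic manifold is almost filled by polydisks, the factor of four is not special to the toric case. We normalize volume by $\Vol(M,\omega)=\frac12\int_M\omega^2$, so that $\Vol(P(a,b))=ab$.

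\begin{thm}\label{thm:volume}
Let $(M,\omega)$ be a symplectic $4$-manifold of finite volume such that $\omega$ takes integer values on $\pi_2(M)$. Then, as $k\to\infty$ through the integers,
\[
\liminf_{k\to\infty}\ \frac{\nu(M,k\omega)}{\Vol(M,k\omega)}\ \ge\ 4 .
\]
\end{thm}

\begin{rmk}
Geometric quantization attaches a state to each Bohr--Sommerfeld torus, and the number of independent states is asymptotic to the volume. One might therefore guess that the dimension of the space of states bounds $\nu$. Theorem~\ref{thm:volume} shows that it does not. For instance, if a line in $\C P^2$ has integer area $k\ge3$, then Theorem~\ref{thm:main} gives $\binom{2k-4}{2}$ disjoint integral tori. This exceeds $\dim H^0(\C P^2,\mathcal O(k))=\binom{k+2}{2}$ for every $k\ge7$.
\end{rmk}

\subsection{The complement of the standard packing}

Hind \cite{Hi} has studied the complement of the standard packing through its Gromov width. One can also ask which integral tori it contains. The fifth torus of \cite{HK1} is a Hamiltonian image of $L_{1,1}$.

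\begin{question}[{\cite[\S1.3]{HK1}}]\label{q:type}
Must an integral Lagrangian torus in $P(2+\eps,2+\eps)$ that avoids the four tori $L_{k,l}$, $k,l\in\{1,2\}$, be Hamiltonian isotopic to $L_{1,1}$?
\end{question}

In \S\ref{ss:types} we show that the answer is no, even among monotone tori.

\begin{thm}\label{thm:types}
For every $\eps>0$, the complement of the standard packing in $P(2+\eps,2+\eps)$ contains three integral tori that are Hamiltonian isotopic in $\C^2$ to $L_{1,1}$, to $L_{1,2}$, and to a Chekanov torus, respectively. No two of them are Hamiltonian isotopic.
\end{thm}

\begin{rmk}
Each of our tori is swept out by a circle that moves in one symplectic plane while travelling around a loop in another. The motion displaces the circle in the second plane, and this is what lets it cross an obstacle in the first. We take this idea from the embedding constructions of Hind--Opshtein \cite{HO} and Hind--Kerman \cite{HK1,HK2}. The last of these adds one torus to a row of product tori; in thin polydisks such rows are rigid, by work of Polterovich--Shelukhin \cite{PS} (see also Mak--Smith \cite{MS}).

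What we add is a version that takes place in an arbitrarily small neighborhood of two fibers and a Lagrangian annulus joining them, and that avoids other such annuli. It can therefore be repeated, on smaller and smaller scales, along all the edges of a triangulation.
\end{rmk}

\subsection{Further questions}

We prove no upper bounds. In particular, we do not know whether $\nu(B(R))$ is finite for large $R$. Still, our count has a suggestive form. Let $X$ be $\C P^2$ or $\C P^1\times\C P^1$, with canonical bundle $K$ and a line bundle $\mathcal L$ such that $c_1(\mathcal L)=[\omega]$. Then the largest packing given by Theorem~\ref{thm:main} has $\dim H^0(X,(K\otimes\mathcal L)^{2})$ elements. This recalls the fact that the number of curves in a pants decomposition of a Riemann surface equals the dimension of its space of quadratic differentials.

\begin{question}
For these two manifolds, is $\nu(X,\omega)=\dim H^0(X,(K\otimes\mathcal L)^{2})$?
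\end{question}

Our tori belong to many Hamiltonian isotopy classes, so the next question is also left open.

\begin{question}
How many disjoint Hamiltonian images of $L_{1,1}$ fit in a large ball, per unit volume?
\end{question}

\subsection{Organization}
In Section~\ref{sec:lattice} we put the edges of a triangulation of a lattice polygon in a convenient order. In Section~\ref{sec:torus} we attach an integral torus to an edge, and show that it can be made to avoid the edges that come earlier. In Section~\ref{sec:proofs} we deduce the results stated above.

\section{Lattice polygons and exposed edges}\label{sec:lattice}

This section is combinatorial. We isolate the condition under which an edge can be added to a lattice graph in our construction, and then build a triangulation one such edge at a time.

\subsection{Exposed edges}

An {\bf edge} is a segment in $\R^2$ whose endpoints are lattice points and which contains no other lattice point. If $[v,w]$ is an edge, we call the primitive vector $w-v$ its {\bf direction at} $v$. A linear function on $\R^2$ is {\bf integral} if it is integer-valued on $\Z^2$.

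\begin{definition}\label{def:exposed}
Let $\Ee$ be a finite set of edges. An edge $e$ is {\bf exposed} with respect to $\Ee$ if it meets each edge of $\Ee$ in at most a common endpoint, and its endpoints can be labelled $v_0,v_1$ so that the following holds. There are integral linear functions $\alpha_0,\alpha_1$ such that
\begin{itemize}
\item[(i)] $\alpha_0(v_1-v_0)=1$, and $\alpha_0\le0$ on the direction at $v_0$ of every edge of $\Ee$ ending at $v_0$;
\item[(ii)] $\alpha_1(v_0-v_1)=1$, and $\alpha_1<0$ on the direction at $v_1$ of every edge of $\Ee$ ending at $v_1$.
\end{itemize}
\end{definition}

Every edge is exposed with respect to the empty set. Note that the inequality in (ii) is strict, while the one in (i) is not.

\subsection{Building a triangulation}

We use a placing triangulation, in the sense of \cite{DRS}.

\begin{lemma}\label{lem:order}
Every lattice polygon $Q$ contains edges $e_1,\dots,e_m$ such that
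\begin{itemize}
\item[(a)] each $e_j$ is exposed with respect to $\{e_1,\dots,e_{j-1}\}$;
\item[(b)] $m+\#(Q\cap\Z^2)=\#(Q\cap\frac12\Z^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $Q$ is a point there is nothing to prove. If $Q$ is a segment, list its edges from one end to the other. In general we use induction on $\#(Q\cap\Z^2)$.

Suppose that $Q$ is two-dimensional. Let $v$ be a vertex, and let $Q'$ be the convex hull of the other lattice points of $Q$. Then $v\notin Q'$. Call a side of $Q'$ visible if its line bounds a closed half-plane that contains $Q'$ but not $v$. If $Q'$ is a segment, we regard it as its own visible side. Let $w_1,\dots,w_k$ be the lattice points on the visible sides, in order; here $k\ge2$.

The triangles $[v,w_j,w_{j+1}]$ tile the closure of $Q\smallsetminus Q'$. Each meets $Q'$ only in $[w_j,w_{j+1}]$, so its only lattice points are its vertices. Hence each is unimodular, that is, integral affine equivalent to the standard triangle. We extend the list for $Q'$ by the edges $[w_1,v],\dots,[w_k,v]$, in this order.

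The half-integer points of a unimodular triangle are its vertices and the midpoints of its sides. So the half-integer points of $Q\smallsetminus Q'$ are $v$ and the midpoints of the $k$ new edges. This gives (b).

For (a), note first that $[w_j,v]$ meets $Q'$ only at $w_j$, and meets the other new edges only at $v$. Put $v_0=w_j$ and $v_1=v$. Let $w'$ be a neighbor of $w_j$ among $w_1,\dots,w_k$, and define $\alpha_0$ by
\[
\alpha_0(v-w_j)=1,\qquad \alpha_0(w'-w_j)=0 .
\]
This function is integral by unimodularity, and it is nonpositive on $Q'-w_j$ because $[w_j,w']$ lies on a visible side. All earlier edges at $w_j$ lie in $Q'$, so (i) holds.

The vectors $w_1-v,\dots,w_k-v$ turn strictly monotonically, through a total angle less than $\pi$. So there is an integral linear function $\beta$ that vanishes on $w_j-v$ and is negative on $w_l-v$ for all $l<j$. Take any integral $\alpha$ with $\alpha(w_j-v)=1$. Then $\alpha_1=\alpha+N\beta$ satisfies (ii) for a large integer $N$.
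\end{proof}

\section{The torus attached to an edge}\label{sec:torus}

The main result of this section is Proposition~\ref{prop:edge}. After stating it, we describe a family of integral tori depending on two functions, and then choose the functions so that the required intersections are empty.

\subsection{Preliminaries}

Let $\T=\R/\Z$. We work in $T^*\T^2=\R^2\times\T^2$ with coordinates $(p,q)$, Liouville form $\lambda=p\cdot dq$, and symplectic form $d\lambda$. A Lagrangian torus has {\bf integer periods} if the integral of $\lambda$ over each of its loops is an integer. The fibers $L_v=\{v\}\times\T^2$, $v\in\Z^2$, have this property.

In a toric manifold $X$, action-angle coordinates identify the preimage of the interior $\Omega^\circ$ of the moment image with $\Omega^\circ\times\T^2$.

\begin{lemma}\label{lem:integral}
A Lagrangian torus in $\Omega^\circ\times\T^2$ with integer periods is integral in $X$.
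\end{lemma}

\begin{proof}
In $\C^2$ we have $z_j=\sqrt{p_j/\pi}\,e^{2\pi iq_j}$, and $\lambda$ extends to the standard primitive of the symplectic form. So the claim is Stokes' theorem.

If $X$ is closed, perturb a disk with boundary on the torus so that it avoids the fixed points and is transverse to the toric divisors. Consider an intersection point lying over the side $\{n\cdot p=c\}$ of $\Omega$, where $n$ is primitive and therefore $c\in\Z$. The integral of $\lambda$ over a small circle around this point tends to $\pm c$. By Stokes' theorem, the area of the disk differs from the integral of $\lambda$ over its boundary by an integer.
\end{proof}

For an edge $e=[v,w]$, define its {\bf wall} and its {\bf skeleton} by
\[
W_e=e\times\{q\in\T^2\mid (w-v)\cdot q=0\},\qquad K_e=L_v\cup W_e\cup L_w .
\]
Thus $W_e$ is a Lagrangian annulus joining the two fibers.

\begin{prop}\label{prop:edge}
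Let $e$ be exposed with respect to $\Ee$. Then every neighborhood of $K_e$ contains a Lagrangian torus $T_e$ with integer periods that is disjoint from $L_v$ for all $v\in\Z^2$, and from $W_{e'}$ for all $e'\in\Ee$.
\end{prop}

The maps $(p,q)\mapsto(Sp+v,(S^{-1})^{T}q)$, with $S\in GL_2(\Z)$ and $v\in\Z^2$, change $\lambda$ by a closed form with integer periods. They also respect fibers, walls and Definition~\ref{def:exposed}. So for the rest of this section we assume that
\[
v_0=(0,0),\qquad v_1=(1,0).
\]
We write $q=(x,t)$ and identify $p$ with the covector $p_1\,dx+p_2\,dt$. Then $W_e=e\times\{x=0\}$.

\subsection{A family of integral tori}

For each small $\rho>0$, choose a smooth simple closed curve $\gamma_\rho$ in the $(u,\sigma)$-plane that encloses area exactly $1$ and lies within distance $\rho^2$ of the boundary of the square $[0,1]^2$. Such a curve is obtained by rounding the corners and dilating slightly.

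Let $f,g:\R\times\T\to\R$ be smooth functions of $(x,t)$, and suppose that
\begin{equation}\label{eq:jump}
g(1,t)-g(0,t)=1\qquad\text{for all }t\in\T .
\end{equation}
Put $U=x+\rho g$ and define
\begin{equation}\label{eq:torus}
\widetilde T_\rho=\bigl\{\bigl(\rho\,df(q)+\sigma\,dU(q),\ q\bigr)\ \big|\ q\in(-1,2)\times\T,\ \ (U(q),\sigma)\in\gamma_\rho\bigr\}.
\end{equation}
This is a subset of $T^*(\R\times\T)$. Let $T_\rho(f,g)$ be its image in $T^*\T^2$.

\begin{lemma}\label{lem:family}
For all small $\rho$, the set $T_\rho(f,g)$ is an embedded Lagrangian torus with integer periods. Any neighborhood of $K_e$ contains it once $\rho$ is small enough. These statements are uniform over smooth compact families of pairs $(f,g)$ satisfying \eqref{eq:jump}.
\end{lemma}

\begin{proof}
All the constants below depend only on the $C^1$ norms of $f$ and $g$ on $[-1,2]\times\T$, which gives the uniformity.

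\step{1}{$\widetilde T_\rho$ is a Lagrangian torus with integer periods.}
For small $\rho$, the map $(x,t)\mapsto(U,t)$ is a diffeomorphism from $(-1,2)\times\T$ onto an open set containing $[-\frac12,\frac32]\times\T$. Every covector over $(-1,2)\times\T$ can then be written uniquely as
\[
p=\rho\,df+\sigma\,dU+h\,dt .
\]
Hence $(u,\sigma,t,h)$, with $u=U(q)$, are coordinates, and in these coordinates
\[
\lambda=\sigma\,du+h\,dt+\rho\,df,\qquad \widetilde T_\rho=\{(u,\sigma)\in\gamma_\rho,\ h=0\}.
\]
This is an embedded Lagrangian torus. Its periods are $\pm1$ along $\gamma_\rho$ and $0$ along the $t$-circle.

\step{2}{The torus is close to $K_e$.}
On $\widetilde T_\rho$ we have
\begin{equation}\label{eq:near}
x=u+O(\rho),\qquad p=\sigma\,dx+\rho\,(df+\sigma\,dg).
\end{equation}
At each point of $\gamma_\rho$, one of $\sigma,u$ is within $\rho^2$ of $\{0,1\}$. In the first case the corresponding points of the torus are within $O(\rho)$ of $L_{v_0}\cup L_{v_1}$. In the second they are within $O(\rho)$ of $W_e$.

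\step{3}{The projection to $T^*\T^2$ is injective.}
Suppose that two distinct points of $\widetilde T_\rho$ have the same image. By \eqref{eq:near}, they lie over $(x,t)$ and $(x+1,t)$ for some $x=O(\rho)$. Then \eqref{eq:jump} gives
\[
U(x+1,t)-U(x,t)=1+\rho+O(\rho^2).
\]
But the values of $u$ at two points of $\gamma_\rho$ differ by at most $1+2\rho^2$. This is a contradiction for small $\rho$.
\end{proof}

The Hamiltonian isotopy class of the torus is easy to identify.

\begin{lemma}\label{lem:isotopy}
For all small $\rho$, the torus $T_\rho(f,g)$ is Hamiltonian isotopic to a torus of the form
\[
\{(p_1,x)\in\Gamma,\ p_2=0\},
\]
where $\Gamma\subset\R\times\T$ is a contractible simple closed curve enclosing area $1$. The tori in the isotopy lie over an $O(\rho)$-neighborhood of $e$.
\end{lemma}

\begin{proof}
The pairs $\bigl((1-s)f,\ (1-s)g+sx\bigr)$, for $s\in[0,1]$, all satisfy \eqref{eq:jump}. By Lemma~\ref{lem:family} they define a Lagrangian isotopy with constant periods, and such an isotopy is Hamiltonian. At $s=1$ we have $u=(1+\rho)x$ and $p=(1+\rho)\sigma\,dx$, so the final torus has the stated form.
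\end{proof}

\subsection{Avoiding the fibers and the walls}

For fixed $t$, the torus projects to a curve in the cylinder with coordinates $(p_1,x)$. This curve encloses area $1$, so it cannot stay inside the open annulus $\{0<p_1<1\}$. We will arrange that it protrudes alternately through the two boundary circles, and that $p_2$ is positive whenever it crosses one of them. The functions $A_0,A_1$ below measure its clearance from the two circles.

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
We first choose $f$ and $g$, and then examine the torus near the two endpoints of $e$ on the scale $\rho$.

\step{1}{Adapted bases.}
Let $n_0=dx$ and $n_1=-dx$ be the directions of $e$ at $v_0$ and $v_1$. Since $\alpha_i$ is integral and $\alpha_i(n_i)=1$, there is an integer $m_i$ such that $\alpha_i(dt-m_i\,dx)=0$. Put
\[
\tau_i=t-m_ix\in\T,\qquad d_i=d\tau_i\in\Z^2 .
\]
Then $(n_i,d_i)$ is a basis of $\Z^2$, and $\alpha_i(a\,n_i+b\,d_i)=a$. Choose $N\ge1$ such that $|b|\le N$ whenever $a\,n_i+b\,d_i$ is the direction at $v_i$ of an edge of $\Ee$, for $i=0,1$.

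\step{2}{The choice of $f$ and $g$.}
Define functions on $\T$ by
\[
A_0(\tau)=\cos2\pi\tau-\tfrac12,\qquad A_1(\tau)=-\cos2\pi\tau-\tfrac12 .
\]
We will use the following properties:
\begin{equation}\label{eq:A}
A_0+A_1=-1,\qquad A_i\ge-\tfrac32,\qquad |A_i'|\le2\pi,\qquad A_0(0)>0 .
\end{equation}
Each set $\{A_i\le0\}$ is a proper closed arc of $\T$. So there is a smooth function $B_i:\T\to\R$ with $B_i'\ge2\pi+2N$ on this arc. Put
\[
f_i(x,t)=(-1)^i\,x\,A_i(\tau_i)+B_i(\tau_i),\qquad f=f_0,\qquad g=f_1-f_0 .
\]
At both $x=0$ and $x=1$ we have $\tau_i=t$ in $\T$. Therefore
\[
g(1,t)-g(0,t)=-A_1(t)-A_0(t)=1,
\]
which is \eqref{eq:jump}. By Lemma~\ref{lem:family}, the torus $T_\rho:=T_\rho(f,g)$ has all the required properties, except possibly for disjointness.

Differentiating $f_i$ gives
\[
df_i=A_i(\tau_i)\,n_i+\beta_i\,d_i,\qquad \beta_i=(-1)^i\,x\,A_i'(\tau_i)+B_i'(\tau_i).
\]
Our choice of $B_i$ then implies that
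\begin{equation}\label{eq:key}
\text{if } 0\le x\le1\text{ and }A_i(\tau_i)\le0,\quad\text{then }\ \beta_i\ge2N .
\end{equation}

\step{3}{Rescaling near an intersection point.}
Suppose that, for a sequence $\rho\to0$, there are points $(p,q)\in\widetilde T_\rho$ whose images lie on a fiber $L_v$ with $v\in\Z^2$, or on a wall $W_{e'}$ with $e'\in\Ee$. We pass to subsequences without comment.

The points $p$ lie in the closed set $\Z^2\cup\bigcup_{e'\in\Ee}e'$, which meets $e$ only in $v_0$ and $v_1$. By \eqref{eq:near}, we may thus assume that $p\to v_i$ for a fixed $i$. We may also assume that
\begin{equation}\label{eq:ray}
p-v_i\in\R_{\ge0}\,w
\end{equation}
for a fixed vector $w$. Here either $w=0$, or $w$ is the direction at $v_i$ of an edge $e'\in\Ee$ whose wall contains the images of all the points. In both cases $\alpha_i(w)\le0$.

Put $r=\sigma$ if $i=0$, and $r=1-\sigma$ if $i=1$. Then $r\ge-\rho^2$. Since $df+\sigma\,dg=(1-\sigma)\,df_0+\sigma\,df_1$, formula \eqref{eq:near} becomes
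\begin{equation}\label{eq:expand}
p-v_i=r\,n_i+\rho\,df_i(q)+O(\rho|r|).
\end{equation}
Applying $\alpha_i$ gives $r+O(\rho)\le0$. So $r/\rho$ is bounded, and we may assume that it converges to some $r_\infty\ge0$. We may also assume that $q$ converges to some $q_\infty\in[0,1]\times\T$. Dividing \eqref{eq:expand} by $\rho$ and using \eqref{eq:ray}, we find that
\begin{equation}\label{eq:limit}
\bigl(r_\infty+A_i(\tau_i)\bigr)\,n_i+\beta_i\,d_i\ \in\ \R_{\ge0}\,w,
\end{equation}
where $\tau_i$ and $\beta_i$ are now evaluated at $q_\infty$.

\step{4}{Completion of the proof.}
Applying $\alpha_i$ to \eqref{eq:limit} and using \eqref{eq:A} gives
\begin{equation}\label{eq:small}
-\tfrac32\ \le\ A_i(\tau_i)\ \le\ r_\infty+A_i(\tau_i)\ \le\ 0 .
\end{equation}
Hence $\beta_i\ge2N$ by \eqref{eq:key}. In particular the vector in \eqref{eq:limit} is nonzero, so $w\ne0$ and $w$ is the direction of an edge $e'\in\Ee$.

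Write $w=a\,n_i+b\,d_i$ with $a,b\in\Z$. By \eqref{eq:limit} we have $0<b\le N$, and
\[
|a|=b\cdot\frac{|r_\infty+A_i(\tau_i)|}{\beta_i}\le N\cdot\frac{3/2}{2N}<1 .
\]
Thus $a=0$, and so $w=d_i$ because $w$ is primitive.

If $i=1$, this contradicts the strict inequality in Definition~\ref{def:exposed}(ii). If $i=0$, then $\tau_0=w\cdot q$ vanishes on $W_{e'}$, and hence at $q_\infty$. But $A_0(0)>0$, which contradicts \eqref{eq:small}.

So there is no such sequence, and we may take $T_e=T_\rho$ for any sufficiently small $\rho$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We now combine the two previous sections. The tori are chosen in the order opposite to that of Lemma~\ref{lem:order}, each one thin enough to miss those already in place.

\subsection{Toric manifolds}\label{ss:toric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e_1,\dots,e_m$ be the edges given by Lemma~\ref{lem:order}. We construct tori $T_m,T_{m-1},\dots,T_1$ in $\Omega^\circ\times\T^2$, with integer periods, such that $T_j$ is disjoint from
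\begin{itemize}
\item the fibers over all lattice points;
\item the skeleta $K_{e_l}$ with $l<j$;
\item the tori $T_l$ with $l>j$.
\end{itemize}
Suppose that $T_l$ has been chosen for all $l>j$. These tori are compact and miss $K_{e_j}$, so
\[
(\Omega^\circ\times\T^2)\smallsetminus\bigcup_{l>j}T_l
\]
is a neighborhood of $K_{e_j}$. Apply Proposition~\ref{prop:edge} in this neighborhood, with $\Ee=\{e_1,\dots,e_{j-1}\}$. The resulting torus $T_j$ has all three properties.

By Lemma~\ref{lem:integral}, the tori $T_1,\dots,T_m$ and the fibers over $Q\cap\Z^2$ form an integral packing of $X$. By Lemma~\ref{lem:order}(b) it has $\#(Q\cap\frac12\Z^2)$ elements. Pick's formula for $2Q$ shows that this number is $4\Area(Q)+\Per(Q)+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
For the polydisk take $Q=[1,\lceil a\rceil-1]\times[1,\lceil b\rceil-1]$. For the ball take
\[
Q=\{p_1\ge1,\ p_2\ge1,\ p_1+p_2\le\lceil R\rceil-1\}.
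\]
Then $2Q$ is a standard triangle of side $2\lceil R\rceil-6$, which has $\binom{2\lceil R\rceil-4}{2}$ lattice points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:notmax}]
By convexity $\Omega^\circ$ contains an edge. Apply Theorem~\ref{thm:main} with this edge as $Q$.
\end{proof}

\subsection{General manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Fix $\delta>0$. There are finitely many disjoint open coordinate cubes, each in a Darboux chart, whose total volume is at least $(1-\delta)\Vol(M,\omega)$. An open cube is a product of two open squares, so these cubes are symplectomorphic to polydisks $P(a_j,a_j)$, with $\sum_j a_j^2\ge(1-\delta)\Vol(M,\omega)$. For the form $k\omega$ they become $P(ka_j,ka_j)$.

A torus that is integral in one of these polydisks is integral in $(M,k\omega)$. Indeed, any disk in $M$ with boundary on the torus can be closed up to a sphere by a disk in the polydisk, and spheres have integer area. For large $k$, Corollary~\ref{cor:bounds} therefore gives
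\[
\nu(M,k\omega)\ \ge\ \sum_j(2ka_j-3)^2\ \ge\ 4(1-\delta)\,k^2\Vol(M,\omega)-O(k).
\]
Since $\Vol(M,k\omega)=k^2\Vol(M,\omega)$ and $\delta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Hamiltonian isotopy classes}\label{ss:types}

Following \cite{EP}, a {\bf Chekanov torus} is a torus of the form
\[
\{(z_1,z_2)\in\C^2\mid |z_1|=|z_2|,\ z_1z_2\in C\},
\]
where $C\subset\C\smallsetminus\{0\}$ is a simple closed curve that does not enclose the origin. It is monotone, and Chekanov \cite{Ch} proved that it is not Hamiltonian isotopic to any product torus.

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Let $e$ be an edge in the square $[1,2]^2$. Proposition~\ref{prop:edge}, with $\Ee=\emptyset$, gives an integral torus $T_e\subset P(2+\eps,2+\eps)$ that misses the standard packing. We identify it using Lemma~\ref{lem:isotopy}.

Suppose first that $e=[(1,l),(2,l)]$, with $l\in\{1,2\}$. Then $T_e$ is Hamiltonian isotopic to the product of a simple closed curve enclosing area $1$ in the $z_1$-plane with the circle $\{\pi|z_2|^2=l\}$. Hence it is Hamiltonian isotopic to $L_{1,l}$.

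Now suppose that $e=[(1,1),(2,2)]$. The line through $e$ is $\{p_1=p_2\}$, and the angle called $x$ in Section~\ref{sec:torus} is $q_1+q_2$. Over this line,
\[
z_1z_2=\frac{p_1}{\pi}\,e^{2\pi ix}.
\]
The curve $\Gamma$ of Lemma~\ref{lem:isotopy} is contractible in the cylinder, so it corresponds to a simple closed curve $C$ that does not enclose the origin. Thus $T_e$ is Hamiltonian isotopic to a Chekanov torus.

Finally, $L_{1,1}$ is monotone and $L_{1,2}$ is not, while the Chekanov torus is distinguished from both by Chekanov's theorem.
\end{proof}

\begin{example}
Apply Theorem~\ref{thm:main} to $Q=[1,2]^2$, taking $v=(1,2)$ in the proof of Lemma~\ref{lem:order}. The edges are then the four sides of the square and the diagonal $[(1,1),(2,2)]$. So the packing of $P(2+\eps,2+\eps)$ by nine tori consists of the four standard tori, two further Hamiltonian images of $L_{1,1}$, two further Hamiltonian images of $L_{1,2}$, and one Hamiltonian image of a Chekanov torus.
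\end{example}

\end{document}
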